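\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bw}{{\bf w}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{Quantum Fluctuations and the Survival of the Phoenix Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cyclic models that generate density perturbations by the original entropic mechanism follow an unstable trajectory. They have been thought to cycle forever only if the number of e-folds of expansion per cycle exceeds the number of e-folds of ekpyrosis, which calls for about 60 e-folds of dark energy domination. We show that, once the quantum fluctuations of all cycles are included, the expansion need only exceed two thirds of the ekpyrotic e-folds. The dark energy requirement falls to about 20 e-folds, with no change to the model. In the linearized theory this threshold is sharp: below it, with probability one, no worldline cycles forever, and above it the surviving volume grows exponentially, provided the fluctuations within one horizon are small. In a nonlinear separate-universe description, survival is proved at the cost of fewer than five additional e-folds. The earlier bound turns out to mark the point at which the fractal dimension of the surviving region passes through two.
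\end{abstract}

\maketitle

Since Tolman \cite{Tolman}, oscillatory cosmologies have had to explain how each cycle can hand suitable initial conditions to the next. The cyclic model of Steinhardt and Turok \cite{ST} does so by combining a large net expansion with a smoothing phase of ekpyrotic contraction. The difficulty returns if the density perturbations are produced by the entropic mechanism \cite{LMTS}. Two scalar fields must then roll along a ridge of their potential, and any displacement $s$ from the ridge grows by a factor $e^{N_{ek}}$, with $N_{ek}\approx120$ \cite{TW,BKO}. Lehners and Steinhardt \cite{LS} argued that a small part of space can nevertheless regenerate the whole, giving a ``phoenix universe,'' if the gradients of $s$ are stretched faster than they are amplified. Their condition is
\be
N_{tot}\equiv\tfrac23\gamma+N_{rad}+N_{de}>N_{ek},
\label{old}
\ee
where the three terms count the e-folds of expansion in the kinetic phases, in the radiation and matter phases, and in the dark energy phase. With $\frac23\gamma+N_{rad}\approx60$, it requires $N_{de}\gtrsim60$.

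Later work has kept this criterion. Refs.~\cite{LST,LS2} express it through a surviving volume fraction $e^{-3N_{ek}}$, and Ref.~\cite{LST} quotes 56 e-folds. Lehners \cite{Div} weakened the bound by supposing that trajectories which leave the ridge early can also bounce, which replaces $N_{ek}$ by a smaller number in the same inequality. In Ref.~\cite{JL} the survival probability is a free parameter. Other authors change the Lagrangian, by adding a stabilizing phase \cite{BKO} or a kinetic coupling that removes the instability \cite{Li,ILS}. Recent cyclic models take the second route \cite{IS,Sengupta}, and the unstable models have been judged unsuitable for repeated cycling \cite{IS}.

In this paper, we show that (\ref{old}) is not necessary, and that the threshold lies at $N_{tot}=\frac23N_{ek}$. The reason is that every cycle adds new quantum fluctuations to $s$. At rare places these cancel the inherited gradient as well as the inherited value, and there the gradient does not have to be stretched away. The exponent can be guessed by counting. Let $b=e^{N_{tot}}$ and $\lambda\approx e^{N_{ek}}$, with $b<\lambda<b^2$. One horizon contains $b^3$ candidate horizons of the next cycle. In each, the value of $s$ is small enough with probability of order $1/\lambda$, and each of the three components of its gradient with probability of order $b/\lambda$. Second derivatives are multiplied by $\lambda/b^2$ and take care of themselves. A horizon thus has about $b^6/\lambda^4$ successors.

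This count is not yet a proof. The successors are strongly correlated, a large mean does not imply survival, and modes leave and re-enter the horizon several times. We will deal with these points by following every mode through all the cycles, in the spirit of the single-field analysis of Ref.~\cite{EGST}. We borrow from stochastic inflation the treatment of fluctuations as a classical random field \cite{Star}, and the description of the global structure by its eternal worldlines \cite{AV,Win}.

We take the background from Ref.~\cite{LS}. In reduced Planck units, the potential near the ridge is
\be
V=V_0-V_0e^{-\sqrt{2/p}\,\sigma}\left(1+s^2/p+\cdots\right),
\ee
with $p\ll1$. The evolution is stopped just before the crunch and resumed just after the bang with reversed field velocities, and there is a periodic trajectory exponentially close to the ridge. Cycle $n$ starts at the onset of ekpyrosis, at time $t_n$, and lasts a time $t_c$. The scale factor at $t_n+\tau$ is $b^na(\tau)$, with $a(0)=1$. A mode of the transverse displacement whose physical wavenumber at the start of a cycle is $k$ obeys
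\be
\ddot s+3H\dot s+\left[k^2/a^2(\tau)+m_s^2(\tau)\right]s=0
\label{mode}
\ee
during that cycle. During ekpyrosis $m_s^2\approx-2/t^2$, where $|t|$ is the time left until the crunch. Like Ref.~\cite{LS}, we neglect sources for $s$ from nonrelativistic matter and from the adiabatic mode. The matching at the bounce is taken to be linear, invertible and independent of $k$.

One cycle then acts on $(s,\dot s)$ through an invertible matrix $\mathsf T(k)=\mathsf T(0)+O(k^2)$. We define $\lambda>1$ to be the larger eigenvalue of $\mathsf T(0)$; a minus sign, if present, can be absorbed by reversing $s$ in alternate cycles. Outside the ekpyrotic phase $s$ grows only modestly \cite{LS}, so $\ln\lambda\approx N_{ek}$. By conservation of the Wronskian, the other eigenvalue has $|\lambda_-|\approx1/(\lambda b^3)$. We use only $|\lambda_-|<\lambda/b^2$. Let $f(\tau)$ be the growing solution at $k=0$, normalized to one at the end of ekpyrosis, $\tau=\tau_*$.

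To define survival, consider the causal past of a complete comoving worldline at $\bx$. Its intersection with cycle $n$ consists of the points $(t_n+\tau,\bx+b^{-n}\by)$ with
\be
|\by|\le R(\tau)\equiv\int_\tau^{t_c}\frac{\d\tau'}{a}+\frac1{b-1}\int_0^{t_c}\frac{\d\tau'}{a}.
\label{cone}
\ee
We write $s_n(\bx)$ for the field at these points, as a function of $(\tau,\by)$, and $\|\cdot\|$ for the supremum norm on the region (\ref{cone}). The worldline \emph{survives $n$ cycles} if
\be
\|s_i(\bx)\|\le\epsilon\qquad(i=1,\dots,n),
\label{survive}
\ee
and it is \emph{eternal} if this holds for all $n$. The tolerance $\epsilon$ is arbitrary; Ref.~\cite{LS} uses $\epsilon\sim p$. This is a demanding definition, since no signal from a failed region ever reaches an eternal worldline. The length $R\equiv R(\tau_*)$ is the radius of the seed that grows into an observer's horizon.

We test (\ref{survive}) on a coarse-grained field, which in cycle $n$ contains the comoving wavenumbers below $Kb^n$. The cutoff $K$ is also arbitrary, and can be taken to include every mode amplified during ekpyrosis. Comoving wavenumbers below $K$ make up the initial data. Those in $[Kb^{j-1},Kb^j)$ form the $j$th \emph{layer}, which enters at the start of cycle $j$. Since the layers descend from the vacuum through identical histories, we take them to be independent, homogeneous and isotropic Gaussian fields with zero mean, all with the same law up to rescaling. The covariance matrix of $(s,\dot s)$ on entry is bounded, and it is positive definite by the uncertainty principle. The contribution of layer $j$ to $s_{j+m}(\bx)$, for $m\ge0$, is therefore
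\be
s^{(j)}_{j+m}(\bx)=\int e^{i\bk\cdot(b^j\bx+b^{-m}\by)}\,u_m(k,\tau)\cdot\d W_j(\bk).
\label{layer}
\ee
Here $K/b\le k<K$, the $W_j$ are independent two-component white noises obeying the usual reality condition, and the two components of $u_m$ are real solutions of the mode equation.

The late-time behavior of $u_m$ is simple. If $\lambda^mw_m$ is the value of $(s,\dot s)$ after $m$ cycles, then in the eigenbasis of $\mathsf T(0)$
\be
w_{m+1}=\left[{\rm diag}(1,\lambda_-/\lambda)+O(b^{-2m})\right]w_m .
\ee
The errors are summable, so $w_m$ is bounded. Its first component therefore converges, with remainder $O(b^{-2m})$. Its second component is $O(b^{-2m})$ because $|\lambda_-/\lambda|<b^{-2}$. Evolving through the remaining time $\tau$ gives
\be
u_m(k,\tau)=\lambda^m\left[f(\tau)F(k)+O(b^{-2m})\right],
\label{asym}
\ee
uniformly in $k$ and $\tau$, and likewise for the first $\tau$ derivative. The limit of the first component is a nonzero linear form in $w_0$: as a function of $w_m$ with $m$ large it is close to a projection, and the earlier matrices are invertible. Since the covariance on entry is positive definite, $F(k)\neq0$.

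The growing-mode amplitude of layer $j$ is thus the smooth Gaussian field $X_j(\bz)=\int e^{i\bk\cdot\bz}F\cdot\d W_j$. For $\lambda>b$, we collect its unstable Taylor coefficients and their growth factors in
\be
\xi_j(\bx)=(X_j,\nabla X_j)\big|_{b^j\bx},\quad
\mu={\rm diag}\left(\lambda,\tfrac\lambda b,\tfrac\lambda b,\tfrac\lambda b\right).
\ee
For $\lambda\le b$ we keep only the first component, so that $\mu=\lambda$. In both cases $\xi_j$ has a nondegenerate covariance, by isotropy and because $F\ne0$. The exponent that decides the fate of the universe is
\be
\Gamma\equiv\ln\frac{b^3}{\det\mu}=
\begin{cases}3\ln b-\ln\lambda,&\lambda\le b,\\ 6\ln b-4\ln\lambda,&\lambda>b.\end{cases}
\label{Gamma}
\ee
Given a bounded comoving region, let $\mathcal V_n$ be the physical volume, at $t_n$, of its worldlines that survive $n$ cycles. Below, $C$ and $c$ denote positive constants that are independent of $n$ and may change from line to line.

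We first bound $\mathcal V_n$ from above. Cover the region with at most $Cb^{3n}$ cubes of comoving side $Rb^{-n}/4$. Suppose a cube contains a worldline that survives $n$ cycles. Then, at time $t_n+\tau_*$, we have $|s|\le\epsilon$ at the center of the cube and at the three points displaced from it by $Rb^{-n}/2$ along the axes. Form a vector from the central value and, if $\lambda>b$, the three differences divided by $R/2$. This vector must lie in a fixed bounded set.

By (\ref{layer}) and (\ref{asym}), the first layer contributes $\mu^{n-1}\tilde\xi$ to the vector, where $\tilde\xi$ is Gaussian and its covariance tends to that of $\xi_1$ as $n\to\infty$. For large $n$, the probability density of this contribution is therefore at most $C(\det\mu)^{-n}$. The other layers and the initial data only add an independent shift. The mean number of cubes containing a survivor is thus at most $Cb^{3n}(\det\mu)^{-n}$. Hence, for any initial data independent of the layers,
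\be
\langle\mathcal V_n\rangle\le Ce^{\Gamma n}.
\label{upper}
\ee
If $\Gamma<0$, the probability that any cube contains a survivor tends to zero. Space is a countable union of bounded regions, so \emph{for $\Gamma<0$ there is, with probability one, no eternal worldline anywhere.}

For the converse, let $\Gamma>0$, which implies $\lambda<b^2$, and leave aside the single value $\lambda=b$. For a vector $J=(J^0,{\bf J})$ put $\Pi[J]=f(\tau)(J^0+{\bf J}\cdot\by)$, omitting ${\bf J}$ if $\lambda<b$. Define remainders $r_{j,m}$ by
\be
s^{(j)}_{j+m}(\bx)=\Pi[\mu^m\xi_j(\bx)]+r_{j,m}(\bx)
\label{split}
\ee
for all integers $m$, the left side being zero for $m<0$. Set $\theta=\max(\lambda/b^2,b/\lambda)$ if $\lambda>b$, and $\theta=\max(\lambda/b,1/\lambda)$ if $\lambda<b$. In either case $\theta<1$.

The Fourier kernel of $r_{j,m}$ is $O(\theta^{|m|})$. For $m\geq0$ this follows from (\ref{asym}) on expanding $e^{ib^{-m}\bk\cdot\by}$, and for $m<0$ from the size of $\mu^m$. The same bound holds after one derivative in $\tau$ and any fixed number of derivatives in $\by$ and $b^j\bx$. Apart from the plane wave $e^{i\bk\cdot b^j\bx}$, it also holds for derivatives with respect to the direction of $\bk$. The Sobolev inequality, applied on each side of the bounce, then gives
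\be
\langle\sup|r_{j,m}|\rangle\le C\theta^{|m|},
\label{rem}
\ee
where the supremum is over any fixed bounded range of $\tau$, $\by$ and $b^j\bx$. We can therefore define
\be
\rho=\sum_{m=-\infty}^{\infty}r_{-m,m}(0),\qquad q=\Pr(\|\rho\|<\epsilon),
\label{q}
\ee
using an independent layer for each $m$. Physically, $\rho$ is the field that remains around a worldline on which the unstable components cancel exactly. It is bounded with probability one, so $q\to1$ when the fluctuations are small compared with $\epsilon$. We will show that eternal worldlines exist whenever $\Gamma+\ln q>0$.

We need four known facts about Gaussian vectors with zero mean.

(G1) Closed, symmetric, convex events are positively correlated: $\Pr(E\cap E')\ge\Pr(E)\Pr(E')$ \cite{Royen}.

(G2) Adding an independent random vector cannot increase the probability of such an event \cite{Anderson}.

(G3) If $E$ is a symmetric event for a white noise and $\psi$ is a shift with $L^2$ norm $|\psi|$, then $\Pr(E+\psi)\ge e^{-|\psi|^2/2}\Pr(E)$. Also, in a separable Banach space every ball about the origin has positive probability \cite{LiShao}.

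(G4) If $U$ and $U'$ are jointly Gaussian, and $\Phi,\Phi'$ have Lipschitz constant $\ell$ in the supremum norm, then
\be
|{\rm Cov}(\Phi(U),\Phi'(U'))|\le\ell^2\sup_{\alpha,\beta}|\langle U_\alpha U'_\beta\rangle| .
\ee
Indeed, the Gaussian interpolation formula \cite{HPS} writes this covariance as an average of $\sum\langle U_\alpha U'_\beta\rangle\,\partial_\alpha\Phi\,\partial_\beta\Phi'$, and $\sum_\alpha|\partial_\alpha\Phi|\le\ell$. The countable families used below are handled by passing to the limit from finite ones.

The survivors will be found in nested cubes. Fix a length $h$ and an integer $L$ with $b^L\ge6$. A cube of level $n$ has comoving side $hb^{-n}$. If its center is $\bx$, its \emph{daughters} are the cubes of level $n+L$ centered at $\bx+hb^{-n-L}{\bf e}$, where ${\bf e}$ has integer components of size at most $b^L/4$. They lie inside the parent, do not overlap, and number $B\ge(b^L/3)^3$.

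Start with $M_0$ non-overlapping cubes of the same level, and call them good. Call a daughter of a good cube good if $G\le1$, where $G=\sup_\alpha|U_\alpha+c_\alpha|$ is a quantity to be chosen. The $c_\alpha$ are fixed by earlier steps, and the $U_\alpha$ are linear in fresh layers. Suppose that, given the earlier steps,
\be
\Pr(G\le\kappa)\ge P,\qquad|\langle U_\alpha U'_\beta\rangle|\le\frac{C_L}{1+d},
\label{hyp}
\ee
with fixed $\kappa<1$ and $BP\ge4$. Here $U$ and $U'$ belong to daughters whose parents are $d$ side lengths apart, and $C_L$ may depend on $L$.

If there are $M$ good parents, the number of good daughters is at least
\be
S=\sum_{\rm daughters}\min\left\{1,\frac{\max(1-G,0)}{1-\kappa}\right\},
\ee
and $\langle S\rangle\ge BPM$. Since at most $C(1+d)^3$ parents lie within a distance $d$ of a given one, (G4) gives ${\rm Var}\,S\le C_LM^{5/3}$. By Chebyshev's inequality, $S<BPM/2$ has probability at most $C_LM^{-1/3}$. As long as this does not happen, $M$ at least doubles at each step, so the failure probabilities are bounded by a geometric series. Hence the number of good cubes grows by at least $BP/2$ at \emph{every} step, with probability at least
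\be
1-C_LM_0^{-1/3}.
\label{branch}
\ee

It remains to choose $G$ and verify (\ref{hyp}). We let the universe start on the periodic trajectory, so that the initial data vanish, and begin at level zero. Fix $\Gamma'$ with $0<\Gamma'<\Gamma+\ln q$. Let $\|\cdot\|_h$ be the supremum over the enlarged region $|\by|\le R(\tau)+h$. Because $\rho$ is continuous in $\by$, we can choose $h>0$ and $\epsilon'<\epsilon$ such that $q'=\Pr(\|\rho\|_h\le\epsilon')$ still satisfies $\Gamma'<\Gamma+\ln q'$. Put $\epsilon''=(\epsilon+\epsilon')/2$, choose $\omega>1$ with $\omega^2\theta<1$, and define
\begin{align}
J_n&=\sum_{j=1}^n\mu^{n-j}\xi_j,\\
\nu_j&=|\nabla X_j|+|\nabla\nabla X_j|+\sum_{m\ge0}\frac{\|r_{j,m}\|_h}{(\omega\theta)^m},
\end{align}
as functions of $\bx$, with $X_j$ evaluated at $b^j\bx$. Let $\bar\nu_j(\bx)$ be the supremum of $\nu_j$ over the cube of level $j$ centered at $\bx$. Its law is independent of $j$ and $\bx$, and its mean is finite by (\ref{rem}).

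We will arrange that a good cube of level $n$ and center $\bx$ obeys
\be
|J_n(\bx)|\le\delta,\qquad \nu_j\le\delta\omega^{n-j}\ \ \text{on the cube},
\label{good}
\ee
for all $1\le j\le n$. This is trivially true at level zero. The number $\delta$ will be chosen small, and then $L$ large. In this construction $C$ depends on neither, and $c$ does not depend on $L$.

Let $\bx'$ be the center of a daughter, and put $A=J_n(\bx')$. The vector $J_n(\bx+b^{-n}\bw)$ consists of the leading Taylor coefficients, at $\bw$, of the function $\sum_j\lambda^{n-j}X_j(b^j\bx+b^{j-n}\bw)$. By (\ref{good}), the second derivatives of this function (the first, if $\lambda<b$) are bounded on the cube by $\delta\sum_j(\omega\theta)^{n-j}$. Thus $|A|\le C\delta$. Similarly, the remainders of the layers $j\le n$ add up to at most $\delta/(1-\omega^2\theta)$ in any later cycle. For the $L$ fresh layers, define at $\bx'$
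\be
Y=\sum_{j=n+1}^{n+L}\mu^{n-j}\xi_j,\qquad\rho_i=\sum_{j=n+1}^{n+L}r_{j,n+i-j}.
\ee
Summing (\ref{split}) over $j\le n+L$ gives, for $1\le i\le L$,
\be
\big\|s_{n+i}(\bx')-\Pi[\mu^i(A+Y)]-\rho_i\big\|_h\le C\delta,
\label{block}
\ee
while $J_{n+L}(\bx')=\mu^L(A+Y)$. We now set
\be
G=\max_{i,j}\left\{\frac{|\mu^L(A+Y)|}{\delta},\frac{\|\rho_i\|_h}{\epsilon''},\frac{\bar\nu_j(\bx')}{\delta\omega^{n+L-j}}\right\},
\ee
where $j$ runs over the fresh layers.

If $G\le1$, the daughter inherits (\ref{good}). Moreover $|\mu^i(A+Y)|\le\delta$, since all eigenvalues of $\mu$ exceed one. So (\ref{block}) gives $\|s_{n+i}(\bx')\|_h\le\epsilon''+C\delta$, which is below $\epsilon$ for small $\delta$. Moving from $\bx'$ to another point of the daughter shifts $\by$ by less than $h$. By induction, every worldline in a good cube of level $n$ survives $n$ cycles.

To bound the probability of success, consider first the symmetric event $E$ that, for all $i$ and $j$,
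\be
|\mu^LY|\le\tfrac12\delta,\quad\|\rho_i\|_h\le\epsilon',\quad\bar\nu_j\le\tfrac14\delta\omega^{n+L-j}.
\ee
The covariance of $Y$ is bounded above and below uniformly in $L$, so the first condition has probability at least $c(\det\mu)^{-L}$. Each $\rho_i$ has the law of a partial sum of (\ref{q}), so by (G2) each of the next $L$ conditions has probability at least $q'$. The product of the probabilities of the last conditions is at least $\prod_{l\ge0}\Pr(\bar\nu\le\delta\omega^l/4)$. This is positive, because every factor is positive by (G3) and is at least $1-4\langle\bar\nu\rangle\omega^{-l}/\delta$ by Markov's inequality. All the conditions are symmetric and convex, so (G1) gives
\be
\Pr(E)\ge c\,(q'/\det\mu)^L.
\label{PE}
\ee

Next we let layer $n+1$ cancel the inherited vector $A$. Since $\xi_{n+1}$ is nondegenerate, there is a shift $\psi$ of $W_{n+1}$, with $|\psi|\le C\delta$, that changes $\xi_{n+1}(\bx')$ by $-\mu A$ and hence $Y$ by $-A$. By the Cauchy--Schwarz inequality and the bounds on the kernels, it changes $\|\rho_i\|_h$ and $\bar\nu_{n+1}$ by at most $C\delta$. Choose $\delta$ so that $\epsilon'+C\delta<\epsilon''$, and $L$ so that $\omega^{L-1}\ge4C$. On the shifted event $E+\psi$ we then have
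\be
G\le\kappa\equiv\max\left\{\tfrac12,(\epsilon'+C\delta)/\epsilon''\right\}<1 .
\ee
By (G3) and (\ref{PE}), the first part of (\ref{hyp}) holds with
\be
BP\ge c\,e^{(\Gamma+\ln q')L}.
\ee
For large $L$ this exceeds both $4$ and $2e^{\Gamma'L}$.

For the second part of (\ref{hyp}), note that $G$ has the required form $\sup_\alpha|U_\alpha+c_\alpha|$. Each $U_\alpha$ is a sum over fresh layers of terms $\int e^{i\bk\cdot b^j\bx}\phi(\bk)\cdot\d W_j$, where $\bx$ is the center of the parent, and $\phi$ and its angular derivatives are bounded by $C_L$. A covariance is thus a sum of integrals of such functions against $e^{i\bk\cdot\bz}$, with $|\bz|\ge hd$ and $k\ge K/b$. One integration by parts in the cosine of the polar angle gives the bound $C_L/(1+d)$.

The estimate (\ref{branch}) therefore applies. A good cube of level $n$ has physical volume $h^3$ at $t_n$, and cycles in the middle of a block cost only a constant factor. Hence, with a probability that tends to one as the initial region is made larger,
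\be
\mathcal V_n\ge c\,e^{\Gamma'n}\quad\text{for all }n,
\label{lower}
\ee
where $\Gamma'$ is any positive number below $\Gamma+\ln q$. The unions of the good cubes at successive levels are nested, compact and nonempty, so they have a point in common. Thus \emph{for $\Gamma+\ln q>0$, eternal worldlines exist with probability one.} By homogeneity, any initial ball contains one with positive probability. Small nonzero initial data can be included as a layer $j=0$, provided they obey (\ref{good}) on the starting cubes.

Taken together, (\ref{upper}) and (\ref{lower}) fix the growth rate to within $\ln(1/q)$. For $\lambda>b$, the universe dies out if $\ln b<\frac23\ln\lambda$ and survives if $\ln b>\frac23\ln\lambda+\frac16\ln(1/q)$. The gap closes as $q\to1$. By Markov's inequality, it is already below $0.12$ e-folds when $\epsilon\ge2\langle\|\rho\|\rangle$. The condition that replaces (\ref{old}) is therefore
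\be
N_{de}>\tfrac23N_{ek}-\tfrac23\gamma-N_{rad}\approx20,
\label{new}
\ee
with the same numerical inputs as before. Whatever the inputs, the bound is lowered by $\frac13\ln\lambda$. In particular, the gain is in addition to any obtained by shortening the unstable stage. If that stage lasts fewer than about 90 e-folds, the instability places no demand on dark energy at all.

Since the model contains very large numbers, one should check that none is hidden in $\rho$. The following is an order-of-magnitude estimate. Let $Q$ be the amplitude per logarithmic interval of the entropy fluctuations at the end of ekpyrosis. Let $\Delta(k)$ be the corresponding amplitude of the growing mode, so that $\Delta(k/b)=\lambda\Delta(k)$. A mode with $1<kR<b$ that re-enters the horizon in the radiation era does so at $a\propto1/k$, and then decays as $1/a$. It loses a second power of $k$ either by freezing late in the dark energy phase or by missing the start of the next ekpyrotic phase. Including the vacuum fluctuations of the next cycle,
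\be
\Delta(k)\sim Q\max\{(kR)^{-2},\lambda^{-1}\},\quad1<kR<b .
\ee
Such modes enter $\rho$ through their actual amplitude, at most of order $Q$, and through the subtracted term $kR\Delta\lesssim Q\max\{1/kR,b/\lambda\}$. Modes with $1/b<kR<1$ enter through the Taylor remainder $(kR)^2\Delta\sim Q\max\{(kR)^2,\lambda/b^2\}$. Near the threshold, $b/\lambda\approx\lambda/b^2\approx e^{-40}$. Modes that re-enter in the kinetic phase are larger by at most $e^{2\gamma/3}$, which is harmless for $\gamma\sim10$--$20$ \cite{EGST}.

So $\rho$ is essentially the ordinary fluctuation field inside one horizon. It has variance $Q^2\ln KR$ in each of $(KR)^3$ cells, and a maximum of about $\sqrt6\,Q\ln KR$. This is a few $Q$ if only horizon-sized features are tested, and of order $150\,Q$ if every amplified mode is. The condition $q\approx1$ just says that these fluctuations do not by themselves exceed the tolerance. The argument for (\ref{old}) tacitly assumes this too.

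One might still worry that the cancellations are too delicate to withstand nonlinear terms, which are amplified as well. We can test this in the separate-universe description, where the field at the end of successive ekpyrotic phases obeys
\be
s_n(\bz)=I_n(\bz)+X_n(\bz),\quad I_n=g\big(\lambda s_{n-1}(\bz/b)\big).
\label{nl}
\ee
Here $s_0=0$, $g(0)=0$, $6\le b<\lambda$, and lengths are in units of $R$. Survival now means $|s_n|\le\epsilon$ on the unit ball around $b^n\bx$. Let $v_0^2=\langle X^2\rangle$, $v_1^2=\langle(\partial_1X)^2\rangle$ and $\delta=\min(v_0,v_1)$. Let $\Xi_0$ and $\Xi_2$ be the mean suprema of $|X|$ and of the operator norm $|\nabla\nabla X|$ on a ball of radius 2. We assume that $|g'|\le2$ and $|g''|\le1/\delta$ on $[-\delta,\delta]$, and that
\be
\delta+8\Xi_0\le\epsilon,\qquad\lambda b^{-2}(\delta+8\Xi_2)\le\delta/64 .
\ee
These are mild conditions, since $\delta\lesssim Q$ and $\lambda/b^2$ is tiny.

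Take $h=L=1$. We will arrange that a good cube with center $\bz$ has $|I_n|$, $|\nabla I_n|$ and $|\nabla\nabla I_n|$ at most $\delta$ on the ball of radius 2 about $\bz$. This is true for $n=1$. A daughter at $\bz'$ is declared good if $|X_n|\le8\Xi_0$ and $|\nabla\nabla X_n|\le8\Xi_2$ on that ball, and
\be
|s_n(\bz')|\le\frac{\delta}{16\lambda},\qquad|\nabla s_n(\bz')|\le\frac{\delta b}{16\lambda}.
\ee
Then $|s_n|\le\epsilon$ on the ball. For $|\bw|\le2$, the function $\lambda s_n(\bz'+\bw/b)$ has Hessian at most $\delta/64$, hence gradient at most $\delta/8$ and value at most $\delta/4$. By the chain rule, $I_{n+1}$ obeys the required bounds around $b\bz'$.

Let $G$ be the largest of the four tested quantities, each divided by its bound, and take $\kappa=\frac12$. A shift with $|\psi|^2\le2$ cancels the value and gradient of $I_n$ at $\bz'$. It changes any linear functional by at most $\sqrt2$ standard deviations, and so changes the two suprema by less than $2\Xi_0$ and $2\Xi_2$. Before the shift, each supremum is at most twice its mean with probability at least $\frac12$. Thus (G1) and (G3) allow us to take
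\begin{align}
P&=\frac1{4e}\Pr\Big(|X|\le\frac\delta{32\lambda}\Big)\Pr\Big(|\nabla X|\le\frac{\delta b}{32\lambda}\Big)\nonumber\\
&\ge1.8\times10^{-8}\,\frac{\delta^4}{v_0v_1^3}\,\frac{b^3}{\lambda^4}.
\end{align}
The covariances decay as before. Hence (\ref{branch}) applies, and eternal worldlines exist, whenever
\be
b^6/\lambda^4\ge10^{10}\,v_0v_1^3/\delta^4 .
\ee
For the spectrum estimated above, $v_0/v_1$ is of order ten, and this exceeds (\ref{new}) by fewer than five e-folds. The fresh fluctuations need only cancel four numbers, and it does not matter how those numbers arose. We have not treated the full Einstein equations, and the bounce remains an assumption, as in Ref.~\cite{LS}.

The global structure can be read off from the growth rate. For $q\to1$, the number of surviving horizons of comoving size $b^{-n}$ grows as $b^{nD}$, with $D=\Gamma/\ln b$. This is the fractal dimension in the sense used for eternal inflation \cite{AV,Win}:
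\be
D=\begin{cases}3-N_{ek}/N_{tot},&N_{tot}>N_{ek},\\ 6-4N_{ek}/N_{tot},&\frac23N_{ek}<N_{tot}<N_{ek}.\end{cases}
\ee
At the old threshold (\ref{old}), $D=2$ and the surviving volume still grows by about $e^{240}$ per cycle. Above it, the surviving fraction per cycle is $e^{-N_{ek}}$ and not $e^{-3N_{ek}}$, because $s\approx0$ is a single condition and holds along sheets.

Below the old threshold, survival requires the total amplitude $\sum_j\lambda^{-j}X_j(b^j\bx)$ and its gradient to vanish together. These are four conditions on three coordinates. A generic smooth function does not satisfy them; for smooth Gaussian fields this is Bulinskaya's lemma (see \cite{NS}). That is why (\ref{old}) is the right criterion for smooth classical data. The quantum field escapes the lemma because it receives structure on ever smaller comoving scales, so that the series for its second derivatives diverges. The further demand that the remainder stay bounded on all scales is akin to the definition of the slow points of fractional Brownian motion \cite{KL}.

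The new regime may also have an observational signature. By (\ref{split}), what a horizon inherits from earlier cycles is essentially a constant and a gradient. For $N_{tot}>N_{ek}$ the gradient is diluted. For $N_{tot}<N_{ek}$ it is amplified, and is limited only by the tolerance. We therefore expect a typical surviving horizon to have a gradient in $s$ well above $Q$ per horizon length. Through local non-Gaussianity, this would modulate the perturbation amplitude across the sky. We have not calculated the effect, which could constrain the model as well as test it.

Dark energy thus remains indispensable to the phoenix universe with $N_{ek}\approx120$, but much less of it is needed. On the scale on which (\ref{old}) corresponds to 600 billion years of acceleration, about 200 billion years suffice. Within the linear theory no further reduction is possible: if the acceleration ends sooner, neither specially chosen initial data nor an infinite volume can keep the cycles going.

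\end{document}
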